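\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\pnc}{p_{nc}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textnormal{(\roman*)},leftmargin=*}
\numberwithin{equation}{section}

\begin{document}
\title[CY metrics and KRS on direct sum bundles of arbitrary type]{Explicit Calabi-Yau metrics and K\"ahler-Ricci solitons on direct sum bundles of arbitrary type}
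\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a root of the canonical bundle of a K\"ahler-Einstein Fano manifold, and let $M$, $\dim_\C M=n$, be the total space of an arbitrary direct sum of positive powers of $L$. According to the sign of $c_1(M)$, we construct on $M$ explicit complete shrinking solitons, Calabi-Yau metrics and steady solitons, or expanding solitons, all carrying hamiltonian 2-forms. When $c_1(M)=0$, every splitting of the summands into two groups also gives a Calabi-Yau metric and a family of steady solitons with volume growth $R^{2n-1}$. This settles a conjecture of Cifarelli. The conjecture is true except for its prediction of steady solitons with volume growth $R^{\frac{4n-2}{3}}$, which we disprove.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Calabi \cite{Calabi} found a complete Ricci-flat metric on the canonical bundle of every K\"ahler-Einstein Fano manifold by reducing the Monge-Amp\`ere equation to an ODE. The same reduction applies to \emph{gradient K\"ahler-Ricci solitons}, the solutions of
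\begin{equation}\label{krs}
\Ric_\omega+\tfrac12\mathcal L_X\omega=\lambda\omega,\qquad X=\nabla f \text{ real holomorphic}.
\end{equation}
These are called shrinking, steady or expanding as $\lambda$ is positive, zero or negative.

Throughout, $B$ is a K\"ahler-Einstein Fano manifold of dimension $d_B\geq1$, and $L\to B$ is a line bundle with $L^{i_B}=K_B$, $i_B\ge1$. Given positive integers $m_j,n_j$, we let $M$ be the total space of
\begin{equation}\label{E}
E=\bigoplus_{j=1}^\ell E_j\to B,\qquad E_j=(L^{m_j})^{\oplus n_j},
\end{equation}
we identify $B$ with the zero section, and we put
\[ n=\dim_\C M=d_B+\sum n_j,\qquad \delta=\sum n_jm_j .\]
The case $\ell=1$ is classical.

\begin{theorem}[\cite{Calabi,Koiso,Cao,FIK,FW,Li}]
If $\ell=1$, then $M$ carries a complete shrinking soliton when $\delta<i_B$, a complete Calabi-Yau metric and complete steady solitons when $\delta=i_B$, and complete expanding solitons when $\delta>i_B$.
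\end{theorem}

For several degrees, Calabi's Ansatz can be replaced by the hamiltonian 2-forms of Apostolov-Calderbank-Gauduchon-T{\o}nnesen-Friedman \cite{ACG,ACGT}. Martelli-Sparks \cite{MS} used them for Calabi-Yau metrics in rank two, and Apostolov-Cifarelli \cite{AC} for steady solitons on $\C^n$. The closest work to ours is that of Cifarelli \cite{Cif}, who considers two kinds of metrics on $M$. Those of \emph{Type 1} are obtained in \cite[Theorem A]{Cif} for $\ell=2$, with $n_1=n_2=1$ in the shrinking and expanding cases. Those of \emph{Type 2}, which are analogues of the Taub-NUT metric, are the subject of \cite[Theorem B]{Cif}, for $\ell\le3$ and $n_\ell=1$. Conjecture 1.8 of \cite{Cif} asserts that both theorems hold for all $\ell$ and all multiplicities, still with $n_\ell=1$ in Type 2, and that the metrics carry hamiltonian 2-forms of order $\ell$.

We settle this conjecture. In Type 1 it is true, with summands of equal degree collected as in \cite[Theorem A]{Cif}.

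\begin{mtheorem}\label{thmA}
Let $\ell\geq1$, $m_1>\dots>m_\ell>0$ and $n_1,\dots,n_\ell\geq1$ be arbitrary.
\begin{enumerate}
\item If $\delta=i_B$, then $M$ admits
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item a complete asymptotically conical Calabi-Yau metric, and
\item a one-parameter family of complete steady gradient K\"ahler-Ricci solitons with volume growth $R^n$.
\end{enumerate}
\item If $\delta<i_B$, then $M$ admits a complete asymptotically conical shrinking gradient K\"ahler-Ricci soliton.
\item If $\delta>i_B$, then $M$ admits a one-parameter family of complete asymptotically conical expanding gradient K\"ahler-Ricci solitons.
\end{enumerate}
Each of these metrics carries a hamiltonian 2-form of order $\ell$.
\end{mtheorem}

\emph{Volume growth $R^k$} means that the volume of the ball of radius $R$ about a fixed point is comparable to $R^k$ for large $R$. \emph{Asymptotically conical} means that the metric and the complex structure converge at a quadratic rate, with all derivatives, to a K\"ahler cone biholomorphic to $M\setminus B$. The higher derivatives and the identification of the cone were left open in \cite{Cif}. The families are described in Proposition \ref{families}.

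\begin{remark}
Some of the existence statements in Theorem \ref{thmA} are known by non-explicit methods. As explained in \cite{Cif}, Calabi-Yau metrics, steady solitons and expanders on $M$ can be obtained from \cite{AJL,CH,CDs,CDe}. For shrinkers on toric manifolds there is now the existence theory of Collins-Huang-Tong-Xu \cite{CHTX} and Wang-Zhu \cite{WZ}, and \cite{Ding} gives a criterion on resolutions of cones in terms of the Ding functional. Theorem \ref{thmA} gives closed formulas and the hamiltonian 2-form, over any K\"ahler-Einstein Fano base. By \cite{CDu} and \cite[Theorem 1.5]{LZ}, the shrinker in (ii) is the only one on $M$ up to automorphisms and scale.
\end{remark}

In Type 2 we prove more than was conjectured, since no summand needs to have rank one.

\begin{mtheorem}\label{thmB}
Suppose that $\delta=i_B$. Write $E=E_+\oplus E_-$, where $E_+$ and $E_-$ are any two nonzero direct sums of positive powers of $L$, and let $\ell_\pm$ be the number of distinct degrees in $E_\pm$. Then $M$ admits
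\begin{enumerate}[label=\textnormal{(\alph*)}]
\item a complete Calabi-Yau metric with volume growth $R^{2n-1}$, and
\item a one-parameter family of complete steady gradient K\"ahler-Ricci solitons with volume growth $R^{2n-1}$.
\end{enumerate}
Each of these metrics carries a hamiltonian 2-form of order $\ell_++\ell_-$.
\end{mtheorem}

The exponent in (b) agrees with the examples on $\C^n$ in \cite{AC}. It differs from the exponent $\frac{4n-2}{3}$ stated in \cite[Theorem B(b)]{Cif} and included in the conjecture. That part of the conjecture is false.

\begin{mtheorem}\label{thmC}
Let $g$ be a complete steady gradient K\"ahler-Ricci soliton on $M$ which carries a hamiltonian 2-form of order at least $2$. If $g$ is Ricci-flat, its volume growth is $R^{2n}$ or $R^{2n-1}$. Otherwise it is $R^n$ or $R^{2n-1}$. In particular, for $n\geq3$ it is never $R^{\frac{4n-2}{3}}$.
\end{mtheorem}

Theorem \ref{thmC} makes no assumption on the symmetries, the curvature or the soliton vector field, and all four possibilities occur by Theorems \ref{thmA} and \ref{thmB}. It says nothing about solitons without such a 2-form. The Type 2 steady metrics written down in \cite{Cif} are incomplete (Remark \ref{incomplete}), so Theorem \ref{thmB}(b) appears to be new even for $\mathcal O(-1)\oplus\mathcal O(-1)\to\P^1$. For other work on metrics with volume growth $R^{2n-1}$, see Min \cite{Min1,Min2}.

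The proofs of Theorems \ref{thmA} and \ref{thmB} go as follows. As in \cite{AC,Cif}, the metric is determined by real numbers $\alpha_1,\dots,\alpha_\ell$ and by a solution of a linear ODE. In \cite{Cif}, the ODE is solved first, and the degrees $m_j$ are then recovered as functions of the $\alpha_j$. The resulting map is shown to have the right image by computing its limits, for one or two variables. We build the degrees into the ODE instead. What remains is the vanishing of one integral, or \emph{period}, for each gap between consecutive $\alpha_j$ of the same sign, and sometimes of one more over a half-line. Integration by parts shows that a period is positive when its own gap is short and negative when it is long, uniformly in the other variables. The Poincar\'e-Miranda theorem then gives a common zero.

In Section \ref{s:ansatz} we recall the Ansatz, construct the metrics on $M$, and reduce \eqref{krs} to the vanishing of the periods. Section \ref{s:CY} contains the estimates for the periods and the Calabi-Yau cases, and Section \ref{s:KRS} the solitons. Theorem \ref{thmC} is proved in Section \ref{s:C}, and the conical asymptotics in the Appendix. No result of \cite{Cif} is used in the proofs.

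\section{The hamiltonian 2-form Ansatz}\label{s:ansatz}

\subsection{Local structure}
We write $d^c=Jd$, so that $dd^c=2\ddb$. A $J$-invariant real 2-form $\phi$ on a K\"ahler manifold is \emph{hamiltonian} if
$\nabla_V\phi=\frac12(d\tr\phi\wedge JV-d^c\tr\phi\wedge V)$ for all vectors $V$. We use the following theorem of \cite{ACG}; see also \cite[Theorem 1]{ACGT}.

\begin{theorem}\label{ACG}
Let $\phi$ be a hamiltonian 2-form on a connected K\"ahler manifold $M$ of complex dimension $n$. Its characteristic polynomial, of degree $n$, factors as $p_c\,\pnc$, where $p_c(t)=\prod_\nu(t-\eta_\nu)^{d_\nu}$ has constant coefficients and
\[\pnc(t)=\prod_{j=1}^\ell(t-\xi_j)=\sum_{r=0}^\ell(-1)^r\sigma_rt^{\ell-r}.\]
The $\sigma_r$ are Poisson-commuting potentials of holomorphic Killing fields $K_r=J\nabla\sigma_r$, and the set $M^0$ where $K_1,\dots,K_\ell$ are independent is open, dense and connected. The roots $\xi_j$ are continuous on $M$, and smooth and pairwise distinct on $M^0$. Locally on $M^0$,
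\begin{equation}\label{ansatz}
\begin{split}
g&=\sum_\nu\pnc(\eta_\nu)\check g_\nu+\sum_j\frac{\Delta_j}{\Theta_j(\xi_j)}d\xi_j^2+\sum_j\frac{\Theta_j(\xi_j)}{\Delta_j}\Big(\sum_r\sigma_{r-1}(\hat\xi_j)\theta_r\Big)^2,\\
\omega&=\sum_\nu\pnc(\eta_\nu)\check\omega_\nu+\sum_rd\sigma_r\wedge\theta_r,\qquad d\theta_r=\sum_\nu(-1)^r\eta_\nu^{\ell-r}\check\omega_\nu,\\
\phi&=\sum_\nu\eta_\nu\pnc(\eta_\nu)\check\omega_\nu+\sum_{j,r}\xi_j\,\sigma_{r-1}(\hat\xi_j)\,d\xi_j\wedge\theta_r .
\end{split}
\end{equation}
Here $\Delta_j=\prod_{k\ne j}(\xi_j-\xi_k)$, $\sigma_{r-1}(\hat\xi_j)=\partial\sigma_r/\partial\xi_j$, $\theta_r(K_s)=\delta_{rs}$, the $\Theta_j$ are functions of one variable, and $(\check g_\nu,\check\omega_\nu)$ is a positive or negative definite K\"ahler metric of complex dimension $d_\nu$. Conversely, for a K\"ahler structure of this form, $\phi$ is hamiltonian.
\end{theorem}

The integer $\ell$ is the \emph{order} of $\phi$. Put $F_j=p_c\Theta_j$, and let $\check\rho_\nu$ be the Ricci form of $\check g_\nu$. By \cite{ACG}, for every polynomial $q$ of degree less than $\ell$,
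\begin{equation}\label{ACGformulas}
\Ric_\omega=\sum_\nu\check\rho_\nu-\tfrac12dd^c\sum_j\log|F_j(\xi_j)|,\qquad
dd^c\sum_j\int^{\xi_j}\frac{q}{\Theta_j}\,dt=-\sum_\nu q(\eta_\nu)\check\omega_\nu .
\end{equation}

\subsection{Coarse asymptotic geometry}
The next proposition follows the method of \cite[Lemma 5.8]{AC}. We write $\xi=(\xi_1,\dots,\xi_\ell)$ and $|\xi|=\max|\xi_j|$, and $\asymp$ denotes comparability up to positive constants.

\begin{prop}\label{growth}
In the setting of Theorem \ref{ACG}, suppose that there are disjoint open intervals $I_1,\dots,I_\ell$ such that $\xi:M^0\to\D=\prod I_j$ is proper and onto, and that \eqref{ansatz} holds on all of $M^0$ with functions $\Theta_j$ on $I_j$. Suppose that each $\Theta_j$ is $C^1$ up to the finite endpoints of $I_j$ and has simple zeros there. Suppose finally that the unbounded $I_j$ are half-lines along which $|\Theta_j(t)|\asymp|t|^\beta$. Then the volume growth is
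\begin{enumerate}
\item $R^{2n}$, if there is one half-line and $\beta=\ell$;
\item $R^{n}$, if there is one half-line and $\beta=\ell-1$;
\item $R^{2n-1}$, if there are two half-lines and $\beta=\ell-1$.
\end{enumerate}
In each case, $g$ is complete if $|\xi|$ is proper on $M$.
\end{prop}

\begin{proof}
Put $\gamma=(\ell+1-\beta)/2$ and fix $o\in M^0$. We claim that
\begin{equation}\label{dist}
1+d_g(o,\cdot)\asymp1+|\xi|^\gamma .
\end{equation}
Where $|\xi_j|$ is large, $\xi_j$ is a simple root, hence smooth, and $|\Delta_j|\geq c|\xi_j|^{\ell-1}$. Since $|d\xi_j|^2=\Theta_j/\Delta_j$, the function $|\xi_j|^\gamma$ has bounded gradient there. This gives the lower bound for the distance, and with it the statement on completeness.

For the upper bound, note that $\xi$ is a proper riemannian submersion of $M^0$ onto $(\D,\sum\Delta_j\Theta_j^{-1}d\xi_j^2)$. Join $\xi(o)$ to a given $\xi\in\D$ by changing one coordinate at a time, starting with those in bounded intervals. These first segments have bounded length, because $|\Theta_j|^{-1/2}$ is integrable at a simple zero. The segment in the first half-line has length at most $C(1+|\xi|^\gamma)$. Along a second half-line $I_k$ we have $|\Delta_k|\le C(1+|\xi|)(1+|t|)^{\ell-2}$, where $t$ is the moving coordinate, so that segment has length at most
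\[C(1+|\xi|)^{1/2}\Big(1+\int_0^{|\xi|}t^{-1/2}dt\Big)\le C(1+|\xi|).\]
The horizontal lifts of this path join every point over $\xi$ to the compact fiber through $o$. This proves \eqref{dist} on $M^0$, hence on $M$.

The form $\bigwedge_\nu\check\omega_\nu^{d_\nu}\wedge\theta_1\wedge\dots\wedge\theta_\ell$ is closed, so it has the same integral over all fibers. Also $M\setminus M^0$ is a proper analytic subset. By \eqref{ansatz}, the volume measure therefore pushes forward to a constant multiple of
\[\prod_j|p_c(\xi_j)|\prod_{j<k}|\xi_j-\xi_k|\;d\xi_1\cdots d\xi_\ell,\qquad \deg p_c=n-\ell .\]
The volume of $\{|\xi|\le s\}$ is thus comparable to $s^n$ if there is one half-line, and to $s^{2n-1}$ if there are two. Now apply \eqref{dist}.
\end{proof}

\subsection{Construction of metrics on the total space}
Let $E$ be as in \eqref{E}. For the moment the $m_j$ need not be distinct. Let $\omega_B\in2\pi c_1(L^\vee)$ be K\"ahler-Einstein, so that $\Ric_{\omega_B}=i_B\omega_B$. Give $L$ a hermitian metric with $\ddb\log|e|^2=\omega_B$ for local holomorphic frames $e$. Points of $M$ are written $z=(z_1,\dots,z_\ell)$ with $z_j\in E_j$, and $Y_j$ is the radial vector field of $E_j$. We normalize the soliton constant by
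\[\lambda=i_B-\delta .\]

Choose distinct nonzero real numbers $\alpha_1,\dots,\alpha_\ell$, the \emph{nodes}, and put $P(t)=\prod(t-\alpha_j)$. The nodes are of \emph{Type 1} if they all have the same sign, and of \emph{Type 2} otherwise. Let $I_j$ be the component of $\R\setminus\{\alpha_1,\dots,\alpha_\ell\}$ adjacent to $\alpha_j$ on the side away from $0$. These intervals are disjoint, and $T=\bigcup\bar I_j$ consists of one closed half-line in Type 1 and two in Type 2. Finally, put
\begin{equation}\label{Q}
Q(t)=-\lambda+\sum_j\frac{n_jm_j\alpha_j}{t-\alpha_j}=-i_B+\sum_j\frac{n_jm_j\,t}{t-\alpha_j}.
\end{equation}

\begin{prop}\label{construction}
Let $h$ be real analytic near $T$, with $t\,h(t)>0$ on $T$ and $h(\alpha_j)=m_j\alpha_j$. Assume that $h$ is bounded on $T$ in Type 1, and that $t\,h$ is bounded on $T$ in Type 2. Then $M$ has a K\"ahler metric
\begin{equation}\label{potential}
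\omega=\omega_B+\ddb\Phi,\qquad\Phi=\sum_j\int_{\alpha_j}^{\xi_j}\frac{dt}{h(t)},
\end{equation}
with a hamiltonian 2-form of order $\ell$ for which $\Theta_j=2Ph$. The map $\xi:M^0\to\D=\prod I_j$ is proper and onto, and $|\xi|$ is proper on $M$. If moreover
\begin{equation}\label{ODE}
h'+\Big(\frac{d_B}{t}+a+\sum_j\frac{n_j}{t-\alpha_j}\Big)h=Q
\end{equation}
for some $a\in\R$, then $\omega$ solves \eqref{krs} with $f=-a\sigma_1$ and $X=-a\sum m_j\alpha_jY_j$.
\end{prop}

\begin{proof}
\emph{Step 1: elliptic coordinates.} For $x\in[0,\infty)^\ell$, define the monic polynomial $\pnc$ by
\begin{equation}\label{elliptic}
\frac{\pnc(t)}{P(t)}=1-\sum_j\frac{m_j\alpha_jx_j}{t-\alpha_j}.
\end{equation}
If all $x_j>0$, the right side tends to $-\infty$ at the end $\alpha_j$ of $I_j$, and to $+\infty$ or $1$ at the other end. So $\pnc$ has exactly one root $\xi_j$ in each $I_j$. Taking residues gives
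\[x_j=\frac{\xi_j-\alpha_j}{m_j\alpha_j}\prod_{k\ne j}\frac{\xi_k-\alpha_j}{\alpha_k-\alpha_j},\]
which is positive for every $\xi\in\D$. Hence $x\mapsto\xi$ is a diffeomorphism from the open orthant onto $\D$, and $\xi_j\in\bar I_j$ on the closed orthant. We have
\begin{equation}\label{identities}
\frac{\partial x_j}{\partial\xi_k}=\frac{x_j}{\xi_k-\alpha_j},\qquad
1+\sum m_jx_j=\prod\frac{\xi_j}{\alpha_j},\qquad
\sigma_1=\sum\alpha_j+\sum m_j\alpha_jx_j .
\end{equation}
If $G$ is analytic near $T$, then $\sum_kG(\xi_k)=\frac1{2\pi i}\oint G\,\pnc'/\pnc\,dt$ is an analytic function of $x$ on the \emph{closed} orthant. This applies to $\Phi$, and to
\[v_j=\sum_kG_j(\xi_k),\qquad\text{where }G_j'(t)=\frac1{t-\alpha_j}\Big(\frac{h(\alpha_j)}{h(t)}-1\Big).\]
Put $u_j=\log x_j+v_j$, so that
\[\frac{\partial u_j}{\partial\xi_k}=\frac{m_j\alpha_j}{(\xi_k-\alpha_j)h(\xi_k)}=\frac{h(\alpha_j)}{x_j\,h(\xi_k)}\frac{\partial x_j}{\partial\xi_k}.\]
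Since \eqref{elliptic} vanishes at each $\xi_k$, the sum $\sum_j m_j\alpha_jx_j/(\xi_k-\alpha_j)$ equals $1$. By taking divided differences of \eqref{elliptic}, the sum $\sum_j m_j\alpha_jx_j/((\xi_k-\alpha_j)(\xi_l-\alpha_j))$ equals $0$ for $k\neq l$ and $\Delta_k/P(\xi_k)$ for $k=l$. Therefore
\begin{gather}
\sum_jx_j\,du_j=d\Phi,\qquad\sum_jdx_j\otimes du_j=\sum_k\frac{\Delta_k}{P(\xi_k)h(\xi_k)}\,d\xi_k^2,\label{hess}\\
\det\Big(\delta_{jk}+x_j\frac{\partial v_j}{\partial x_k}\Big)=\prod_j\frac{h(\alpha_j)}{h(\xi_j)}>0.\label{det}
\end{gather}
Both $\Delta_k/P(\xi_k)$ and $h(\xi_k)$ have the sign of $\alpha_k$. So the matrix $U=(\partial u_j/\partial x_k)$ is symmetric and positive definite on the open orthant.

\emph{Step 2: complex coordinates.} Define the smooth fiber-preserving map
\[\Lambda:M\to M,\qquad\Lambda(w)=\big(e^{v_j(x)/2}w_j\big)_j,\qquad x_j=|w_j|^2 .\]
Its fiberwise Jacobian is $\prod e^{n_jv_j}$ times the determinant \eqref{det}, so it is a local diffeomorphism. We show that it is proper. Write $|x|=\sum x_j$. In Type 1 we have $\Phi\ge c|\xi|-C$, and $|x|\le C|\xi|$ by \eqref{identities}. In Type 2 we have $\Phi\geq c|\xi|^2-C$ and $|x|\le C|\xi|^2$. In both cases $\Phi\geq c|x|-C$. For $e$ in the open orthant with $|e|=1$, let $\psi(s)=\sum e_ju_j(se)$. Then $\psi(1)\geq-C$ uniformly in $e$, and $\psi'(s)=s^{-1}\frac{d}{ds}\Phi(se)$ by \eqref{hess}. Integrating by parts, we get $\psi(s)\ge c\log s-C$ for $s\geq1$. At $x=se$ we have $\log|\Lambda(w)|^2\geq\max u_j\geq\psi(s)$, and properness follows. Since the fibers are simply connected, $\Lambda$ is a diffeomorphism.

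We now regard $x_j,\xi_j,\Phi$ as functions of $z=\Lambda(w)$. Thus $u_j=\log|z_j|^2$, the functions $x_j$ and $\Phi$ are smooth on $M$, and \eqref{potential} defines a smooth closed $(1,1)$-form. The assertions about properness hold with $M^0=\{z:z_j\neq0\text{ for all }j\}$.

\emph{Step 3: the metric.} On $M^0$ put $\vartheta_j=\frac12d^cu_j$. Then $d\vartheta_j=m_j\omega_B+\omega_j$, where $\omega_j$ is the Fubini-Study form on the second factor of $\P(E_j)=B\times\P^{n_j-1}$. By \eqref{hess}, $\omega=\omega_B+d\sum x_j\vartheta_j$. Hence
\begin{equation}\label{metric}
\begin{split}
\omega&=\Big(1+\sum m_jx_j\Big)\omega_B+\sum x_j\omega_j+\sum dx_j\wedge\vartheta_j,\\
g&=\Big(1+\sum m_jx_j\Big)g_B+\sum x_jg_j+\tfrac12\sum U_{jk}\,dx_jdx_k+2\sum(U^{-1})_{jk}\,\vartheta_j\vartheta_k .
\end{split}
\end{equation}
So $\omega>0$ on $M^0$. Let $\Omega$ be the product of $\omega_B^{d_B}$ with the euclidean measure on the fibers of $E$. By \eqref{metric}, $\Lambda^*\omega^n=C(1+\sum m_jx_j)^{d_B}\Omega$. Using \eqref{identities} and the Jacobian of $\Lambda$, we obtain
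\begin{equation}\label{volform}
\omega^n=C\exp\Big(\sum_k\Psi(\xi_k)\Big)\Omega,\qquad\Psi=d_B\log|t|+\log|h|-\sum_jn_jG_j .
\end{equation}
By continuity this holds on all of $M$, so $\omega$ is K\"ahler on $M$.

The Ricci form of $\Omega$ is $(i_B-\delta)\omega_B=\lambda\omega_B$. Equation \eqref{ODE} says exactly that $\Psi'=-a-\lambda/h$. In that case $\sum\Psi(\xi_k)=-a\sigma_1-\lambda\Phi+\mathrm{const}$, and \eqref{volform} gives $\Ric_\omega=\lambda\omega+a\,\ddb\sigma_1$. Also $\nabla x_j=2\partial/\partial u_j=Y_j$, so \eqref{identities} gives the formula for $X$.

\emph{Step 4: the 2-form.} By \eqref{elliptic}, the $x_j$ are affine functions of $\sigma_1,\dots,\sigma_\ell$. Put $\theta_r=\sum_j(\partial x_j/\partial\sigma_r)\vartheta_j$. Take as constant roots $\eta_0=0$, and $\eta_j=\alpha_j$ whenever $n_j>1$, with
\[\check\omega_0=\frac{\omega_B}{P(0)},\qquad\check\omega_j=-\frac{\omega_j}{m_j\alpha_jP'(\alpha_j)} .\]
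Then \eqref{hess} shows that \eqref{metric} has the form \eqref{ansatz} with $\Theta_j=2Ph$. By \eqref{identities}, the corresponding hamiltonian 2-form on $M^0$ is
\[\phi=\sum_j\alpha_j\big(d(x_j\vartheta_j)-m_jx_j\omega_B\big)+d\sigma_1\wedge\sum_jx_j\vartheta_j .\]
It extends smoothly to $M$, because $x_j\vartheta_j=\frac12e^{-v_j}d^c|z_j|^2$ does.
\end{proof}

\subsection{The profile function and its periods}
Put
\[W(t)=t^{d_B}e^{at}\prod_j(t-\alpha_j)^{n_j},\qquad A_1=\sum n_jm_j\alpha_j,\qquad A_2=\sum n_jm_j\alpha_j^2 .\]
Equation \eqref{ODE} reads $(Wh)'=WQ$. We call $I_j$ \emph{constrained} if it is bounded, or if it is a half-line along which $e^{at}\to0$. The \emph{period} of a constrained interval is
\[\Pi_j=\int_{I_j}Q\,|W|\,dt\Big/\int_{I_j}|W|\,dt .\]
It is a real analytic function of the nodes. We consider six cases; the last two columns of the table are part of the next proposition.
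\[
\begin{array}{l|c|c|l|l|l}
\text{case}&\lambda&a&\text{nodes}&\text{as }|t|\to\infty&\text{volume growth}\\\hline
\text{CY1}&0&0&\text{positive}&h\to A_1/n&R^{2n}\\
\text{CY2}&0&0&\text{both signs, }A_1=0&th\to A_2/(n-1)&R^{2n-1}\\
\text{St1}&0&1&\text{positive}&th\to A_1&R^{n}\\
\text{St2}&0&1&\text{both signs}&th\to A_1&R^{2n-1}\\
\text{Sh}&>0&1&\text{negative}&h\to-\lambda&R^{2n}\\
\text{Ex}&<0&1&\text{positive}&h\to-\lambda&R^{2n}
\end{array}
\]

\begin{prop}\label{reduction}
In each of the six cases, suppose that all periods vanish. Then
\begin{equation}\label{h}
h(t)=\frac1{W(t)}\int_{\alpha_j}^tWQ\,ds,\qquad t\in I_j,
\end{equation}
satisfies all the hypotheses of Proposition \ref{construction}, including \eqref{ODE}. The resulting solution of \eqref{krs} is complete and has the volume growth shown. In the cases \textnormal{CY1}, \textnormal{Sh} and \textnormal{Ex} it is asymptotically conical.
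\end{prop}

\begin{proof}
The function $WQ$ is entire. As the periods vanish, on each component of $T$ the integrals in \eqref{h} define a single primitive of $WQ$, which vanishes at every node of that component. Near $\alpha_j$ we have $Q\sim n_jm_j\alpha_j/(t-\alpha_j)$, and $W$ vanishes to order $n_j$. So $h$ is analytic near $T$, and $h(\alpha_j)=m_j\alpha_j$.

Next we prove that $th>0$. On $I_j$ this means that the integral of $Q|W|$ over the segment between $\alpha_j$ and $t$ is positive. The function $Q$ is positive in $I_j$ near $\alpha_j$, and it changes sign at most once in $I_j$. Indeed, $Q$ is strictly monotone on $I_j$ in Type 1, while for $\lambda=0$ the function
\begin{equation}\label{tQ}
t\,Q(t)=A_1+\sum_j\frac{n_jm_j\alpha_j^2}{t-\alpha_j}
\end{equation}
is strictly monotone on $I_j$. If $I_j$ is constrained, the integral therefore increases and then decreases to $0$ as $t$ moves away from $\alpha_j$, so it is positive. If $I_j$ is not constrained, we claim that $Q>0$ on $I_j$. This is clear from \eqref{Q} in the cases CY1, St1 and Ex, and from \eqref{tQ} in the case CY2. In the case St2, $Q$ has a zero on the negative half-line $I_k$, which is constrained. There $tQ<A_1$, so $A_1>0$. Then \eqref{tQ} gives $Q>0$ on the positive half-line. In the case Sh all intervals are constrained.

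At infinity, $e^{-at}W\sim t^n$ and $Q=-\lambda+A_1t^{-1}+A_2t^{-2}+\cdots$. If $a=0$, then $h$ is rational on each half-line, and the limits in the table follow. If $a=1$, then $WQ$ has a primitive of the form $e^t\cdot(\text{polynomial})$. Thus $h=h_0+C/W$ on each half-line, where $h_0$ is rational and $h_0/Q\to1$. On a negative half-line $C=0$, since the period vanishes, and on a positive half-line $1/W$ decays exponentially. This gives the remaining limits, all of which are nonzero. It also shows that on each half-line $h$ is a smooth function of $1/t$ up to $1/t=0$.

Propositions \ref{construction} and \ref{growth} now apply, with $\beta=\ell$ in the cases CY1, Sh, Ex and $\beta=\ell-1$ in the others. The last assertion is Proposition \ref{cone}.
\end{proof}

\section{Complete Calabi-Yau metrics}\label{s:CY}

By Proposition \ref{reduction}, it remains to find nodes with vanishing periods. We assign a sign to each index $j$. For Theorem \ref{thmA} all signs are equal, as prescribed by the table. For Theorem \ref{thmB} we collect the summands of equal degree in $E_+$ and in $E_-$ separately, so that $\ell=\ell_++\ell_-$, and use the sign of $E_\pm$. In both settings, indices of the same sign have distinct degrees.

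We only consider \emph{ordered} nodes: $\alpha_j$ has the sign assigned to $j$, and among the nodes of one sign $|\alpha_j|$ increases as $m_j$ decreases. For a bounded interval $I_j$, let $\alpha_{j'}$ be its second endpoint, and put
\[y_j=\alpha_j/\alpha_{j'}\in(0,1).\]
Ordered nodes are freely parametrized by the ratios $y_j$ together with one node of each sign that occurs.

\subsection{The sign of the periods}
Let $m=\max m_j$. The next two lemmas are the key to all the existence results.

\begin{lemma}\label{bounded}
Let the nodes be ordered, let $a\in\R$, and let $I_j$ be bounded. Then
\begin{equation}\label{short}
\Pi_j\ge\frac{y_j}{1-y_j}-i_B-m\big(n+1+\max\{a\alpha_{j'},0\}\big).
\end{equation}
If $my_j\le1$, then also
\begin{equation}\label{long}
\Pi_j\le-\lambda-my_j\,a\alpha_{j'}-(1-my_j)\max\{1,a\alpha_{j'}\}.
\end{equation}
\end{lemma}

\begin{proof}
The statement is invariant under $(t,\alpha,a)\mapsto(-t,-\alpha,-a)$, so we assume that $\alpha_j>0$. Let $\av{\,\cdot\,}$ denote the average over $I_j$ with weight $|W|$, so that $\Pi_j=\av Q$. For a polynomial $\psi$, the product $\psi W$ vanishes at both ends of $I_j$. Hence
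\begin{equation}\label{ibp}
\av{\psi'+\psi\Big(\frac{d_B}t+a+\sum_k\frac{n_k}{t-\alpha_k}\Big)}=0 .
\end{equation}

Take $\psi=t$, and subtract $m_{j'}$ times \eqref{ibp} from the average of the second expression in \eqref{Q}:
\[\Pi_j=-i_B-m_{j'}\big(d_B+1+a\av t\big)+\sum_kn_k(m_k-m_{j'})\av{\frac t{t-\alpha_k}}.\]
Since the nodes are ordered, each term of the sum with $\alpha_k>0$ is nonnegative. The term $k=j$ is at least $\alpha_j/(\alpha_{j'}-\alpha_j)=y_j/(1-y_j)$. If $\alpha_k<0$, then $0<t/(t-\alpha_k)<1$, and the term is at least $-n_km$. This proves \eqref{short}.

For \eqref{long}, put
\[S=\sum_{0<\alpha_k\le\alpha_j}n_k\av{\frac1{t-\alpha_k}},\qquad S'=\sum_{\alpha_k\ge\alpha_{j'}}n_k\av{\frac1{\alpha_k-t}} .\]
Taking $\psi=1$ in \eqref{ibp} gives $S'\ge a+S\geq a$. Clearly also $S'\ge1/\alpha_{j'}$. Negative nodes contribute negatively to the first expression in \eqref{Q}, so
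\[\Pi_j\le-\lambda+m\alpha_jS-\alpha_{j'}S'\le-\lambda-m\alpha_ja-(1-my_j)\,\alpha_{j'}S' .\]
Since $\alpha_{j'}S'\geq\max\{1,a\alpha_{j'}\}$, this proves \eqref{long}.
\end{proof}

\begin{lemma}\label{halfline}
Let $a=1$ and $I_j=(-\infty,-\kappa)$. Let $\tau$ be a positive node, or $\tau=0$ if there is none. Then
\[\frac\kappa n-i_B\le\Pi_j\le-\lambda+m\kappa-\frac{\tau}{n+1+\kappa+\tau}.\]
\end{lemma}

\begin{proof}
After reflecting, we have $a=-1$, $I_j=(\kappa,\infty)$, and $-\tau$ is a node if $\tau>0$. Identity \eqref{ibp} still holds, and $\psi=1$ gives
\begin{equation}\label{one}
\av{\frac{d_B}t+\sum_k\frac{n_k}{t-\alpha_k}}=1 .
\end{equation}
On $I_j$, each of $1/t$ and $1/(t-\alpha_k)$ is positive and at most $1/(t-\kappa)$. Hence $\av{1/(t-\kappa)}\geq1/n$. The second expression in \eqref{Q} gives $Q\ge-i_B+\kappa/(t-\kappa)$, and the lower bound follows.

Taking $\psi=t-\kappa$ in \eqref{ibp} gives $\av{t-\kappa}\le n+1$. In the first expression in \eqref{Q}, the positive nodes contribute at most $m\kappa$ to the average, by \eqref{one}. The negative nodes contribute at most $-\av{\tau/(t+\tau)}$, which is at most $-\tau/(\av t+\tau)$ by Jensen's inequality. This gives the upper bound.
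\end{proof}

We combine these estimates with the Poincar\'e-Miranda theorem \cite{Miranda}: \emph{a continuous map from a box $\prod[c_j^-,c_j^+]\subset\R^N$ to $\R^N$ has a zero if, for each $j$, its $j$th component is negative on the face where the $j$th coordinate is $c_j^-$ and positive on the opposite face.} In every application below there is one unknown for each constrained interval. If there are none, there is nothing to solve.

\subsection{Type 1 case: maximal volume growth}
\begin{proof}[Proof of Theorem \ref{thmA}(i)(a)]
We are in the case CY1. Fix the smallest node to be $1$, and take the ratios $y_j$ as unknowns. Since $a=\lambda=0$, estimate \eqref{long} gives $\Pi_j\le-\frac12$ when $y_j=y^-:=\frac1{2m}$. Estimate \eqref{short} gives $\Pi_j>0$ when $y_j=y^+$, for a constant $y^+$ close enough to $1$. Both hold for all values of the other ratios. So the periods have a common zero in $[y^-,y^+]^{\ell-1}$, and Proposition \ref{reduction} applies.
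\end{proof}

\subsection{Type 2 case: submaximal volume growth}
\begin{proof}[Proof of Theorem \ref{thmB}(a)]
We are in the case CY2, with $\ell-2$ bounded intervals. Given the ratios $y_j$, fix the nodes by
\[\sum_{\alpha_j>0}n_jm_j\alpha_j=1,\qquad\sum_{\alpha_j<0}n_jm_j\alpha_j=-1 .\]
They depend continuously on the ratios, and $A_1=0$. With $y^\pm$ as in the previous proof, the periods have a common zero in $[y^-,y^+]^{\ell-2}$. Proposition \ref{reduction} applies.
\end{proof}

\begin{example}
Let $B=\P^3$ and $E_+=E_-=\mathcal O(-1)^{\oplus2}$. There are no periods, and after rescaling $t$ we may take the nodes $\pm1$. Then
\[h(t)=\frac{2t^2+1}{3t^3}\]
gives a complete Calabi-Yau metric with volume growth $R^{13}$ on the total space of $\mathcal O(-1)^{\oplus4}$.
\end{example}

\begin{remark}
The construction also works when $B$ is a point, if we put $i_B=\delta$. It then gives a complete Ricci-flat K\"ahler metric on $\C^{n_1}\times\C^{n_2}$ which is invariant under $U(n_1)\times U(n_2)$ and has volume growth $R^{2n-1}$, for all $n_1,n_2\ge1$. The case where one factor is $\C$ is in \cite{AC}.
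\end{remark}

\section{K\"ahler-Ricci solitons}\label{s:KRS}

In this section $a=1$. When there are positive nodes, we fix the smallest of them to be an arbitrary number $\tau>0$; this is the parameter of the family. When there are negative nodes, we call the lowest one $-\kappa$. It is an additional unknown, paired with the period of $(-\infty,-\kappa)$. The ratios range over an interval $[y^-,y^+]$.

The choice of $y^+$ is the same in all cases. Once $y^-$ has been fixed, every positive node is at most $\tau(y^-)^{1-\ell}$. Thus $a\alpha_{j'}$ is bounded above independently of $y^+$, and \eqref{short} gives $\Pi_j>0$ on the face $y_j=y^+$ as soon as $y^+$ is close enough to $1$. So it suffices to choose $y^-$ and a range for $\kappa$. The Poincar\'e-Miranda theorem and Proposition \ref{reduction} then finish each proof.

\subsection{Steady case: \texorpdfstring{$\lambda=0$}{lambda=0}}
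\begin{proof}[Proof of Theorem \ref{thmA}(i)(b)]
In the case St1 we have $a\alpha_{j'}>0$. So \eqref{long} gives $\Pi_j<0$ when $y_j=y^-:=\frac1{2m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(b)]
In the case St2, choose $\kappa^+>n\,i_B$, and then $\kappa^-\in(0,\kappa^+)$ so small that $m\kappa^-<\tau/(n+1+\kappa^-+\tau)$. By Lemma \ref{halfline}, the period of the negative half-line is negative when $\kappa=\kappa^-$ and positive when $\kappa=\kappa^+$, whatever the ratios. For $\kappa\in[\kappa^-,\kappa^+]$, every node is at least $-\kappa^+$. So \eqref{long} gives
\begin{equation}\label{ychoice}
\Pi_j\le my_j(1+\kappa^+)-1=-\tfrac12\qquad\text{when }y_j=y^-:=\frac1{2m(1+\kappa^+)},
\end{equation}
for bounded intervals of either sign.
\end{proof}

\begin{example}
Let $E_\pm=\mathcal O(-1)\to\P^1$, with nodes $\tau$ and $-\kappa$. Then $WQ=te^t\big((\tau-\kappa)t+2\tau\kappa\big)$, and the only period vanishes exactly when
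\[\tau=\frac{\kappa(\kappa^2+2\kappa+2)}{2-\kappa^2},\qquad0<\kappa<\sqrt2 .\]
These are complete steady solitons on the resolved conifold, with volume growth $R^5$.
\end{example}

\subsection{Shrinking case: \texorpdfstring{$\lambda>0$}{lambda>0}}
\begin{proof}[Proof of Theorem \ref{thmA}(ii)]
In the case Sh all nodes are negative. Choose $\kappa^+>n\,i_B$ and $0<\kappa^-<\lambda/m$. Lemma \ref{halfline}, with $\tau=0$, gives the required signs for the period of the half-line. Since $\lambda>0$, estimate \eqref{ychoice} remains valid.
\end{proof}

\subsection{Expanding case: \texorpdfstring{$\lambda<0$}{lambda<0}}
\begin{proof}[Proof of Theorem \ref{thmA}(iii)]
In the case Ex, choose $0<y^-<\min\{1/m,\tau/|\lambda|\}$. When $y_j=y^-$ we have $\alpha_{j'}\ge\tau/y^->|\lambda|$, and \eqref{long} gives $\Pi_j\le|\lambda|-\alpha_{j'}<0$.
\end{proof}

This proof does not use the sign of $i_B$. It gives asymptotically conical expanders over any compact base with $\omega_B\in2\pi c_1(L^\vee)$ and $\Ric_{\omega_B}=i_B\omega_B$, $i_B<\delta$.

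\subsection{The families}
The function $|z|^2$ is plurisubharmonic on $M$, and strictly so off $B$. Hence $B$ contains every compact connected analytic subset of positive dimension, and
\begin{equation}\label{preserve}
\text{every biholomorphism of $M$ preserves $B$.}
\end{equation}

\begin{prop}\label{families}
In each of the cases \textnormal{St1}, \textnormal{St2} and \textnormal{Ex}, there is a soliton for every $\tau>0$, and none of them is Einstein. Up to scale, a given K\"ahler manifold arises for at most $\ell$ values of $\tau$. For any $0<\tau_0<\tau_1$ there is a continuous path of these solitons along which $\tau$ goes from $\tau_0$ to $\tau_1$.
\end{prop}

\begin{proof}
Existence was shown above. The field $X=-\sum m_j\alpha_jY_j$ vanishes on $B$, so by \eqref{krs} the Ricci eigenvalues along $B$ are $\lambda$ and the numbers $\lambda+m_j\alpha_j$. In particular the metric is not Einstein. All our metrics restrict to $g_B$ on $B$. By \eqref{preserve} and a comparison of the volumes of $B$, a holomorphic homothety between two of them is an isometry, and so it preserves the set $\{m_j\alpha_j\}$. This set contains a fixed multiple of $\tau$, which gives the second claim.

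The box above can be chosen uniformly for $\tau\in[\tau_0,\tau_1]$. The zeros of $\Pi=(\Pi_j)$ in the box are the fixed points of $\mathrm{id}-\Pi$ followed by the nearest point projection onto the box. By Browder's theorem on one-parameter families of continuous self-maps of a box \cite{Browder}, the set of solutions has a connected component meeting both $\{\tau=\tau_0\}$ and $\{\tau=\tau_1\}$. The set of solutions is compact and semianalytic, hence triangulable \cite{Loj}, so this component is path connected.
\end{proof}

We do not prove that $\tau$ determines the nodes uniquely.

\section{Volume growth of steady solitons: Proof of Theorem C}\label{s:C}

Let $g$ be a complete K\"ahler metric on $M$ with $\Ric+\nabla^2f=0$, and let $\phi$ be a hamiltonian 2-form. In this section $\ell\geq2$ is the order of $\phi$, which need not be related to \eqref{E}, and we use the notation of Theorem \ref{ACG}. We shall verify the hypotheses of Proposition \ref{growth}. The analysis of the roots is modeled on the compact case \cite{ACGT}.

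\begin{lemma}\label{killing}
The group of holomorphic isometries of $g$ is compact, and $K_rf=0$ for all $r$. If $g$ is Ricci-flat, then $f$ is constant.
\end{lemma}

\begin{proof}
By \eqref{preserve}, this group preserves a compact set, so it is compact. If $J\nabla\psi$ is a holomorphic Killing field, then it is complete, hence tangent to $B$. So is $\nabla\psi$, which therefore vanishes at a maximum of $\psi|_B$. In particular each $K_r$ has a zero, and a function with vanishing hessian is constant. This gives the last claim. Differentiating the soliton equation along $K_r$ gives $\nabla^2(K_rf)=0$, so $K_rf$ is constant, and hence zero.
\end{proof}

On $M^0$, let $\partial_j$ be the multiple of $\nabla\xi_j$ with $d\xi_j(\partial_j)=1$. These are the coordinate vector fields of \eqref{ansatz}.

\begin{lemma}\label{separation}
There are $a\in\R$ and a polynomial $q$ of degree less than $\ell$ such that $f=-a\sigma_1+\mathrm{const}$ and
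\begin{equation}\label{Fode}
F_j'+aF_j=2p_c\,q,\qquad\check\rho_\nu=-q(\eta_\nu)\check\omega_\nu .
\end{equation}
Each $F_j$ is given on all of $M^0$ by a single entire solution of this ODE.
\end{lemma}

\begin{proof}
The function $F_j(\xi_j)=p_c(\xi_j)\Delta_j|d\xi_j|^2$ is globally defined on $M^0$. By \eqref{ACGformulas}, $\psi=\sum\log|F_j(\xi_j)|-f$ satisfies $dd^c\psi=2\sum\check\rho_\nu$. It is invariant under $K_r$, and $\iota_{K_r}\check\rho_\nu=0$. By Cartan's formula, the functions
\[d^c\psi(K_r)=\sum_j\sigma_{r-1}(\hat\xi_j)\,\frac{\Theta_j(\xi_j)\,\partial_j\psi}{\Delta_j}\]
are constant. Up to sign, they are the coefficients of the Lagrange polynomial taking the value $\Theta_j(\xi_j)\partial_j\psi$ at each $\xi_j$. Calling this polynomial $2q$, we get
\begin{equation}\label{djf}
\partial_jf=\frac{F_j'(\xi_j)}{F_j(\xi_j)}-\frac{2q(\xi_j)}{\Theta_j(\xi_j)} .
\end{equation}
So locally $f=\sum f_j(\xi_j)+f_0$, where $f_0$ is a function on the base of \eqref{ansatz}.

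The holomorphic Killing field $V=J\nabla f$ satisfies $V\sigma_r=-K_rf=0$. It therefore preserves the $K_r$ and the $\theta_r$, so that $d(\theta_r(V))=-\iota_Vd\theta_r$. From $\iota_V\omega=-df$ we see that $\theta_r(V)=\partial f/\partial\sigma_r$, which depends only on $\xi$. On the other hand, $\iota_Vd\theta_r$ annihilates every $\partial_j$. Hence $\theta_r(V)$ is constant and $\iota_Vd\theta_r=0$. For $r=\ell$ this gives $\iota_V\check\omega_\nu=0$ for all $\nu$, that is, $df_0=0$. Thus $f=\sum c_r\sigma_r+\mathrm{const}$. Finally,
\[0=\partial_1\partial_2f=\sum_{r\ge2}c_r\,\sigma_{r-2}(\xi_3,\dots,\xi_\ell)\]
forces $c_r=0$ for $r\geq2$. Put $a=-c_1$.

Now \eqref{djf} is the ODE in \eqref{Fode}. It also shows that locally $\psi=2\sum\int^{\xi_j}q/\Theta_j\,dt+\mathrm{const}$, so \eqref{ACGformulas} gives the formula for $\check\rho_\nu$. The constant of integration in $F_j$ is locally constant on the connected set $M^0$, hence constant.
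\end{proof}

Let $I_j$ be the component of $\{t\in\R:p_c(t)F_j(t)\neq0\}$ containing $\xi_j(M^0)$, and let $\D=\prod I_j$. As before, $I_j$ is \emph{constrained} if it is bounded or is a half-line along which $e^{at}\to0$.

\begin{lemma}\label{range}
The $I_j$ are disjoint, $M^0=\xi^{-1}(\D)$, and $\xi$ identifies $M^0$ with a product $\D\times N$, where $N$ is connected. The function $F_j$ vanishes at each finite endpoint of $I_j$, and $q$ has a root in each constrained interval.
\end{lemma}

\begin{proof}
By \eqref{ansatz}, $\det g(K_r,K_s)=\prod|\Theta_j(\xi_j)|$ on $M^0$. By continuity this identity holds on $\xi^{-1}(\D)$, which therefore equals $M^0$.

An integral curve of $\pm\partial_j$ changes only $\xi_j$, and has length $\int(\Delta_j/\Theta_j)^{1/2}|dt|$. As long as $\xi_j$ stays in a compact subset of $I_j$, the length is finite. By completeness the curve then has a limit, which lies in $\xi^{-1}(\D)=M^0$, and so the curve can be continued. Thus $\xi_j$ runs through all of $I_j$ while the other roots stay fixed. Since the roots are distinct on $M^0$, the intervals are disjoint. The commuting flows of the $\partial_j$ give the product structure, and $N$ is connected because $M^0$ is.

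If $F_j$ did not vanish at a finite endpoint of $I_j$, then $\Theta_j$ would have a pole there. The curve would reach that endpoint in finite length while $\det g(K_r,K_s)\to\infty$, contradicting completeness. Likewise, the curve has infinite length along a half-line, because $\xi_j$ is continuous on $M$. If that half-line is constrained, write $F_j$ as a polynomial plus $Ce^{-at}$; infinite length forces $C=0$. So $e^{at}F_j$ tends to $0$ at both ends of every constrained interval. Since $(e^{at}F_j)'=2e^{at}p_cq$, Rolle's theorem gives a root of $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Order the intervals from left to right. As $\ell\ge2$, each has a finite endpoint, at which $F_j$ vanishes. Since $F_j\not\equiv0$, it follows that $q\not\equiv0$. By Lemma \ref{range}, at most $\ell-1$ intervals are constrained. Replacing $\phi$ by $-\phi$ if necessary, we may assume that $I_\ell$ is an unconstrained half-line, so that $a\geq0$. Note that $\Theta_j$ has the sign of $\Delta_j$, namely $(-1)^{\ell-j}$. There are two cases.

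\emph{Case 1: all other intervals are constrained.} Then $q=c\prod_{j<\ell}(t-t_j)$ with $t_j\in I_j$. Integrating $(e^{at}F_\ell)'=2e^{at}p_cq$ from the endpoint of $I_\ell$ shows that $c>0$. If $a=0$, then $I_\ell$ is the only half-line and $\Theta_\ell\asymp t^\ell$. If $a>0$, there are one or two half-lines, and $\Theta_j\sim2q/a$ along each, so $|\Theta_j|\asymp|t|^{\ell-1}$.

\emph{Case 2: $I_1$ is also an unconstrained half-line.} Then $a=0$, and along both half-lines $\Theta_j$ is asymptotic to a positive multiple of $tq(t)$. The signs of $\Theta_1$ and $\Theta_\ell$ show that $q$ has positive leading coefficient and that $\deg q\equiv\ell\pmod2$. Since $q$ has a root in each of the $\ell-2$ bounded intervals, $q=c\prod_{1<j<\ell}(t-t_j)$ with $c>0$ and $t_j\in I_j$. Again $|\Theta_j|\asymp|t|^{\ell-1}$ along both half-lines.

In both cases all roots of $q$ lie in the open intervals $I_j$. By \eqref{Fode}, at a finite endpoint $F_j$ therefore vanishes to order exactly one more than $p_c$, so $\Theta_j$ has a simple zero.

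It remains to prove that $N$ is compact. A constant root $\eta_\nu$ lies in none of the $I_j$. So $\eta_\nu-t_j$ and $\eta_\nu-\xi_j$ have the same sign, $\eta_\nu<\xi_\ell$, and in Case 2 also $\eta_\nu>\xi_1$. In both cases this gives
\[-q(\eta_\nu)\,\pnc(\eta_\nu)>0 .\]
By \eqref{Fode}, each metric $\pnc(\eta_\nu)\check g_\nu$ is thus Einstein with positive constant. A fiber $N$ of $\xi$ is closed in $M$, hence complete. The orbits of the $K_r$ form a riemannian foliation of $N$ with transverse metric $\sum\pnc(\eta_\nu)\check g_\nu$. Myers' theorem for riemannian foliations \cite{Hebda} states that on a complete connected manifold, a positive lower bound on the transverse Ricci curvature bounds the distance from any point to a given leaf. (If $\ell=n$, then $N$ is a single leaf.) The leaves are relatively compact by Lemma \ref{killing}. So $N$ is closed and bounded in $M$, hence compact.

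Proposition \ref{growth} now applies. If $a=0$, then $g$ is Ricci-flat and the growth is $R^{2n}$ or $R^{2n-1}$. If $a>0$, then $g$ is not Ricci-flat, by Lemma \ref{killing}, and the growth is $R^n$ or $R^{2n-1}$. Finally, $n<\frac{4n-2}3<2n-1$ for $n\geq3$.
\end{proof}

\begin{remark}\label{incomplete}
The Type 2 steady metrics of \cite[Section 4.1]{Cif} have $a>0$ and $\deg q=\ell-2$, with all roots of $q$ in the bounded intervals. Then $\int_{I_1}e^{at}p_cq\,dt\neq0$ on the negative half-line, so $F_1$ grows like $e^{-at}$ there, and the end $\xi_1\to-\infty$ lies at finite distance. The missing condition is the vanishing of the period of that half-line. It raises the degree of $q$ to $\ell-1$, which changes the volume growth to $R^{2n-1}$. The Calabi-Yau metrics of \cite{Cif} are not affected.
\end{remark}

\appendix
\section{Asymptotic cones}

\begin{prop}\label{cone}
In Proposition \ref{construction}, let the nodes be of Type 1. Suppose that $h$ is a smooth function of $1/t$ up to $1/t=0$, with limit $h_\infty\ne0$. Then there is a K\"ahler cone structure $(g_0,J_0)$ on $M\setminus B$, with radius function $\varrho$, such that for all $k\geq0$
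\[\big|\nabla_{g_0}^k(\Lambda^*g-g_0)\big|_{g_0}+\big|\nabla_{g_0}^k(\Lambda^*J-J_0)\big|_{g_0}=O(\varrho^{-2-k})\qquad\text{as }\varrho\to\infty .\]
The cone is biholomorphic to $(M\setminus B,J)$, by a map taking its Reeb field to $\sum b_jJY_j$, where $b_j=m_j\alpha_j/h_\infty>0$.
\end{prop}

\begin{proof}
Let $x$ range over a compact subset of $[0,\infty)^\ell\setminus\{0\}$, and consider the roots at the point $x/\varepsilon$ for small $\varepsilon>0$. Let $\zeta$ be the root in the half-line. The polynomial
\[\varepsilon\pnc(t)=\varepsilon P(t)-\sum_jm_j\alpha_jx_j\frac{P(t)}{t-\alpha_j}\]
depends analytically on $(\varepsilon,x)$. At $\varepsilon=0$ it has degree exactly $\ell-1$, because $\sum m_j\alpha_jx_j\neq0$, and its roots lie in the convex hull of the nodes. A contour integral around this hull shows that $\sum_{\xi_k\neq\zeta}G(\xi_k)$ is analytic in $(\varepsilon,x)$ up to $\varepsilon=0$, for every $G$ analytic near $T$. By \eqref{identities}, $\varepsilon\zeta$ is then analytic and nonzero up to $\varepsilon=0$.

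Our assumption on $h$ implies that $G_j(t)-(b_j-1)\log|t|$ is a smooth function of $1/t$. Therefore
\[v_j^\varepsilon(x)=v_j(x/\varepsilon)+(b_j-1)\log\varepsilon\]
is smooth in $(\varepsilon,x)$ up to $\varepsilon=0$, and $v_j^0(sx)=v_j^0(x)+(b_j-1)\log s$ for $s>0$. Define $\Lambda_\varepsilon(w)=(e^{v_j^\varepsilon/2}w_j)_j$ on $M\setminus B$. The determinant \eqref{det} is bounded below, since $h$ is bounded. So $\Lambda_\varepsilon$ is a local diffeomorphism for $\varepsilon=0$ as well.

Let $D_\varepsilon(w)=\varepsilon^{-1/2}w$. The map $\Lambda\circ D_\varepsilon$ is $\Lambda_\varepsilon$ followed by the biholomorphism $z_j\mapsto\varepsilon^{-b_j/2}z_j$. Also $\Lambda^*\omega=\omega_B+\omega_0$ by \eqref{metric}, where $\omega_0=\ddb|w|^2$ is symplectic on $M\setminus B$. Hence
\[D_\varepsilon^*\Lambda^*J=\Lambda_\varepsilon^*J,\qquad\varepsilon D_\varepsilon^*\Lambda^*\omega=\omega_0+\varepsilon\omega_B .\]
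These K\"ahler structures depend smoothly on $\varepsilon$ up to $\varepsilon=0$. The limit $(J_0,\omega_0)$, with $J_0=\Lambda_0^*J$, is K\"ahler because $\omega_0$ is nondegenerate. Let $g_0$ be its metric.

Let $Y$ be the radial field in the variable $w$. Then $\mathcal L_YJ_0=0$ and $\mathcal L_Yg_0=2g_0$. By \eqref{hess} and \eqref{metric}, $(\Lambda^*g)(Y,\cdot)=d\Phi$ is closed, and so is its rescaled limit $g_0(Y,\cdot)$. Thus $\nabla_{g_0}Y=\mathrm{id}$, and $g_0$ is a cone metric with $\varrho=|Y|_{g_0}\asymp|w|$. On $\{1\le|w|\le2\}$ the rescaled structures differ from their limit by $O(\varepsilon)$ in every $C^k$ norm. This is the asserted estimate at $\varrho\asymp\varepsilon^{-1/2}$.

Finally, $\Lambda_0$ takes $Y$ to $\sum b_jY_j$, so it is a proper self-map of $M\setminus B$. It is therefore a covering. Being homotopic to the identity, it is a diffeomorphism, and so a biholomorphism from $J_0$ to $J$.
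\end{proof}

\end{document}
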